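\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ub}{\bar u}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Global Stability Analysis \\ of Coupled Map Lattices \\ with Asynchronous Updating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupled logistic maps can come to rest at a fixed point which is unstable for each map alone. For asynchronous updating, the onset of this stabilization has been known from simulations and from a heuristic local argument. We determine it for the full nonlinear dynamics on arbitrary finite connected graphs. For random updating and predominantly causal coupling, the fixed point attracts every interior initial state with probability one if the coupling strength exceeds $(r-3)/(r-2)$, and this bound is exact. For pure causal coupling, convergence on all graphs and for all fair updating sequences has a larger threshold, which we also find exactly. At $r=4$ the two thresholds are $1/2$ and $5/8$. Between $1/2$ and $5/9$, a periodic updating sequence produces a second attractor on every graph.
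\end{abstract}

\section{Introduction}

A coupled map lattice (CML) places a copy of an interval map on each vertex of a graph and lets neighboring copies interact \cite{kane93}. One of its simplest collective effects is that all vertices settle at a fixed point which repels the orbits of the isolated map. We ask how strong the coupling has to be for this to happen if the vertices are updated one at a time and the initial state is arbitrary.

The model is that of Atmanspacher, Filk, and Scheingraber \cite{afs05}. The graph is connected and has $N\ge2$ vertices. Its adjacency matrix $A$ is symmetric and non-negative with zero diagonal, so that weighted edges are allowed. The valences $d_z=\sum_yA_{yz}$ form the diagonal matrix $V$, and $\lambda_k\in[-1,1]$ are the eigenvalues of $V^{-1}A$. An update $F_z$ of vertex $z$ replaces its value $u_z\in[0,1]$ by
\begin{equation}\label{eq:cml}
u_z'=(1-\eps)f(u_z)+\frac{\eps}{d_z}\sum_yA_{yz}\,g(u_y)
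\end{equation}
and leaves the other values unchanged. Here $0<\eps<1$, and $f(u)=ru(1-u)$ with $3<r\le4$ has the unstable fixed point $\ub=(r-1)/r$. We write $\ub$ for the corresponding constant state as well. The interaction is
\begin{equation}\label{eq:g}
g(u)=\alpha u+\beta f(u)+\gamma f(f(u)),\qquad \alpha+\beta+\gamma=1,\quad \alpha,\beta,\gamma\ge0 .
\end{equation}
Its three terms are called {\it causal}, {\it non-causal}, and {\it anti-causal} coupling.

An updating sequence is {\it fair} if it contains every vertex infinitely often. By {\it random updating} we mean that the vertices are drawn independently, with fixed positive probabilities. A random sequence is fair with probability one.

Stabilization by asynchronous updating was observed numerically by Mehta \& Sinha \cite{meht00} and by Atmanspacher \& Scheingraber \cite{atma05a,atma05b}. Starting from random initial states, the latter found the onset at
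\begin{equation}\label{eq:ec}
\eps_c=\frac{r-3}{r-2}
\end{equation}
for all neighborhoods considered. In \cite{afs05}, local stability conditions were derived for synchronous updating, and eq.~(\ref{eq:ec}) was explained by assuming that the fluctuations of the neighbors cancel. The later study by Gonz\'alez-Avella \& Anteneodo \cite{gonz15} uses the same heuristic for the asynchronous case.

Rigorous results exist for related problems. Teke \& Vaidyanathan \cite{teke19} and Lale et al.\ \cite{lale20} characterized the mean-square stability of randomly updated linear systems. The linearization of eq.~(\ref{eq:cml}) is an instance of successive over-relaxation, whose convergence was settled by Reich \cite{reic49} and Ostrowski \cite{ostr54}. Schechter \cite{sche62} extended relaxation in arbitrary order to convex functions. These results do not decide the fate of large perturbations in eq.~(\ref{eq:cml}). Its energy function is not convex, and near the onset an update can increase it.

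In this paper we solve the global problem in two settings. For random updating with $\gamma=0$ and $\alpha\ge(r-2)/(r-1)$, we prove that $\eps_c$ is the exact threshold for almost sure convergence from all of $(0,1)^N$, on every graph. For pure causal coupling, we find the exact threshold $\eps_*>\eps_c$ for convergence on all graphs under all fair sequences. It is
\begin{equation}\label{eq:estar}
\eps_*=1-\frac{3}{r(r-2)}\qquad\mbox{for } r\ge1+\sqrt5 ,
\end{equation}
a range which includes all chaotic parameters. Thus local stability is independent of the order of the updates, whereas global stability is not. To our knowledge, these global results are new.

Section \ref{sec:single} collects the properties of a single vertex. Section \ref{sec:local} proves the local conditions proposed in \cite{afs05}, by an adaptation of the classical relaxation arguments. Random updating is treated in section \ref{sec:random}, and arbitrary sequences in section \ref{sec:fair}. In section \ref{sec:sharp} we construct graphs which show that $\eps_*$ cannot be lowered. Section \ref{sec:summary} gives a summary and states what remains open.

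\section{The Dynamics of a Single Vertex}
\label{sec:single}

While the neighbors of $z$ are not updated, its {\it input} $G=d_z^{-1}\sum_yA_{yz}g(u_y)$ is constant. Repeated updates of $z$ then iterate the map
\[ \phi_G(u)=(1-\eps)f(u)+\eps G . \]
For $0<G\le1$, the function $\phi_G(u)-u$ is concave, positive at $0$, and negative at $1$. Hence $\phi_G$ has a unique fixed point $\Psi(G)$ in $[0,1]$, which is continuous and increasing in $G$. Evaluating at $u=G$ shows that $\Psi(G)-G$ has the sign of $\ub-G$. An orbit decreases as long as it lies above $\Psi(G)$, so it either drops to or below $\Psi(G)$ or converges to it.

We introduce
\[ c=(1-\eps)(r-2),\qquad q=(1-\eps)r,\qquad w=q(u-\ub),\qquad m=q(G-\ub). \]
The condition $\eps>\eps_c$ is equivalent to $c<1$. The unit interval becomes $\Omega=[-(1+c-\eps),\,1-\eps]\subset[-2,2]$, and the update reads
\begin{equation}\label{eq:w}
w'=h(w)+\eps m,\qquad h(w)=-cw-w^2 .
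\end{equation}
We denote the fixed point of this map by $\psi(m)$. For $c<1$ we define
\[ w_*=\frac{1-c}{2},\qquad m_0=\frac{w_*(2-w_*)}{\eps}=\frac{(1-c)(3+c)}{4\eps}, \]
so that $0<w_*<m_0$. In the variable $x=w-w_*$, eq.~(\ref{eq:w}) becomes
\begin{equation}\label{eq:x}
x'=-x-x^2+\theta,\qquad \theta=\eps(m-m_0).
\end{equation}
Two distinct points which are exchanged by this map must have sum zero. A 2-cycle therefore exists precisely for $m>m_0$. It is given by $x=\pm\sqrt\theta$ and has multiplier $1-4\theta$.

By Coppel's theorem \cite{copp55}, every orbit of a continuous self-map of a compact interval without 2-cycles converges to a fixed point. Consequently,
\begin{equation}\label{eq:relax}
\phi_G^n(u)\to\Psi(G)\quad\mbox{for all }u\in[0,1],\quad\mbox{if }\ 0<G\le G_0=\ub+m_0/q .
\end{equation}

We will also need the 2-cycle of $f$ itself,
\[ u_\pm=\frac{r+1\pm\sqrt{(r-3)(r+1)}}{2r}. \]
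One has $f(f(u))>u$ for $\ub<u<u_+$ and $f(f(u))<u$ for $u>u_+$. For $r\ge1+\sqrt5$ we have $u_-\le\frac12$, while for $r<1+\sqrt5$ we have $f(r/4)>\frac12$.

\section{Local Stability Analysis for Constant Solutions}
\label{sec:local}

In this section $g$ is any of the functions (\ref{eq:g}). We put
\[ a=(1-\eps)f'(\ub)=-c,\qquad b=\eps g'(\ub),\qquad \Delta_z=u_z'-u_z . \]
The linearized update is over-relaxation with parameter $1-a$ for the symmetric matrix $H=(1-a)V-bA$. According to the Ostrowski--Reich theorem, cyclic over-relaxation for a symmetric matrix with positive diagonal converges if and only if the matrix is positive definite and the parameter lies in $(0,2)$. Here this means
\begin{equation}\label{eq:local}
\eps>\eps_c\qquad\mbox{and}\qquad \eps\,\big(r-2+\lambda_kg'(\ub)\big)<r-1\quad\mbox{for all }k .
\end{equation}
These are the conditions proposed in \cite{afs05}. We need them for the nonlinear dynamics and for all fair sequences, and we give the proof in this form.

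For $b\ne0$ we use an energy of the kind familiar from neural networks \cite{hopf82,marc89}:
\[ E(u)=\frac{1}{g'(\ub)}\Big[\sum_zd_z\int_{\ub}^{u_z}g'(s)\big(s-(1-\eps)f(s)\big)\,ds-\frac\eps2\sum_{y,z}A_{yz}g(u_y)g(u_z)\Big]+{\rm const}, \]
normalized by $E(\ub)=0$. Its derivatives are $\partial_zE=-d_z\Delta_z\,g'(u_z)/g'(\ub)$, and its Hessian at $\ub$ is $H$. Taylor's formula in the variable $u_z$ gives
\begin{equation}\label{eq:descent}
E(F_zu)-E(u)=-d_z\Delta_z^2\Big[\frac{1+a}{2}+O(\|u-\ub\|)\Big].
\end{equation}

\subsection{Stability}

Assume (\ref{eq:local}) and $b\ne0$. In a small closed ball around $\ub$, the function $E$ is strictly convex and the bracket in eq.~(\ref{eq:descent}) exceeds a positive constant. A sufficiently small open sublevel set $W$ of $E$ in this ball is invariant under all $F_z$. Along every orbit in $W$ the energy decreases, and the increments tend to zero.

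Let the sequence be fair, let $u(n_j)\to u^*$, and let $Z$ be the set of vertices with $F_zu^*=u^*$. Suppose that $Z$ does not contain all vertices. Let $n_j'\ge n_j$ be the first time at which a vertex outside $Z$ is about to be updated. Every limit point of $u(n_j')$ agrees with $u^*$ outside $Z$ and has energy at most $E(u^*)$. By strict convexity, $u^*$ is the unique minimizer of $E$ among the points of the ball which agree with it outside $Z$. Hence $u(n_j')\to u^*$. The increments at the times $n_j'$ then stay away from zero, which is a contradiction. Thus $u^*$ is a critical point of $E$, and $u^*=\ub$.

If $b=0$, we have $|u_z'-\ub|\le(c+O(\delta))\,\delta$ with $\delta=\max_y|u_y-\ub|$. Small cubes around $\ub$ are then invariant, and $\delta$ shrinks by a fixed factor whenever all vertices have been updated.

\subsection{Instability}

Let $\eps<\eps_c$. In a small cube around $\ub$, every $F_z$ is injective, and its Jacobian $(1-\eps)f'(u_z)$ has modulus at least some $\vartheta>1$. For a given sequence, the points which stay in this cube for $n$ steps have volume at most $\vartheta^{-n}$. Those which stay forever form a null set. Preimages of null sets under $F_z$ are null, since the Jacobian vanishes only on a hyperplane. So the initial states whose orbits converge to $\ub$ form a null set.

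Now let $\eps>\eps_c$, and let the second inequality in (\ref{eq:local}) be strictly reversed for some $k$. Then $b\neq0$, and there are points with $E<0$ arbitrarily close to $\ub$. A polynomial has finitely many critical values, so all critical points in a small closed ball have $E=0$. Suppose that the sequence has infinitely many windows of some fixed length which contain all vertices. This holds for periodic fair sequences and, almost surely, for random ones. If an orbit with $E<0$ stayed in the ball, its increments would tend to zero by eq.~(\ref{eq:descent}). A limit point taken along the windows would then be a critical point with $E<0$. Hence the orbit leaves the ball.

\begin{result}\label{res:local}
Under conditions (\ref{eq:local}), the state $\ub$ has arbitrarily small open neighborhoods $W$ which are invariant under all updates and in which every fair sequence gives convergence to $\ub$. For $\eps<\eps_c$ and any given sequence, almost no initial state converges to $\ub$. For $\eps>\eps_c$, a strict violation of the second condition makes $\ub$ unstable under periodic fair and under random updating.
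\end{result}

\section{Random Updating}
\label{sec:random}

\subsection{Predominantly Causal Coupling}

We assume $\gamma=0$, $\alpha\ge(r-2)/(r-1)$, and $\eps>\eps_c$. Then $g$ is concave and $0\le g'(\ub)\le1$, so conditions (\ref{eq:local}) hold on every graph. Moreover,
\begin{equation}\label{eq:gorder}
u\le g(u)\le\ub\quad(u\le\ub),\qquad\quad \alpha u\le g(u)\le u\quad(u\ge\ub).
\end{equation}
Let $W$ be as in Result \ref{res:local}, and let it contain the cube $[\ub-\eta,\ub+\eta]^N$, where $\eta<\ub$. Choose $u_2\in(\ub,\ub+\eta]$ such that $u_2<G_0$ and $g\ge\ub-\eta$ on $[\ub,u_2]$. We show in three steps that every non-zero state in $[0,1]^N$ is brought into $W$ by some finite sequence of updates.

First we update, one after the other, vertices with value zero which have a positive neighbor. Since the graph is connected, all values become positive. By (\ref{eq:gorder}) they remain positive under all further updates.

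Next, suppose that the largest value $u_{\max}$ exceeds $u_2$. By (\ref{eq:gorder}), all inputs are at most $u_{\max}$. We go through the vertices and update each one until its value is below $\frac12(u_{\max}+\Psi(u_{\max}))$. This is possible by section \ref{sec:single}, whether or not the vertex has a 2-cycle. Since $u-\Psi(u)$ has a positive minimum on $[u_2,1]$, finitely many passes give $u_{\max}\le u_2$.

Finally, suppose that the smallest value $u_{\min}>0$ is below $\ub-\eta$. All inputs now lie in $[u_{\min},u_2]$, so that (\ref{eq:relax}) applies. Because $\Psi(u_{\min})>u_{\min}$ and $\Psi(u_2)<u_2$, one pass brings all values into the interval $[\frac12(u_{\min}+\Psi(u_{\min})),\,u_2]$. The function $\Psi(u)-u$ has a positive minimum on compact subsets of $(0,\ub)$. After finitely many passes the state lies in $W$.

The remainder is a standard recurrence argument. Consider the compact set
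\[ C=\{u\in[0,1]^N:\ u_{\max}\ge\ub/2\}. \]
As $W$ is open, a finite sequence which brings one point into $W$ does so for all nearby points. Finitely many sequences therefore suffice for all of $C$. From any point of $C$, the probability of reaching $W$ is thus at least some $p_0>0$.

Every fair orbit starting in $(0,1)^N$ visits $C$ infinitely often. Otherwise its values would eventually stay below $\ub/2<\frac12$, where $f$ is increasing and $g(u)\ge u$. Then $u_{\min}>0$ would grow by at least $(1-\eps)(f(u_{\min})-u_{\min})$ whenever all vertices have been updated, which is impossible. By L\'evy's zero-one law, the orbit enters $W$ almost surely. Result \ref{res:local}, together with Fubini's theorem for $\eps<\eps_c$, gives:

\begin{result}\label{res:random}
Let $\gamma=0$ and $\alpha\ge(r-2)/(r-1)$, and let the updating be random. If $\eps>\eps_c$, every initial state in $(0,1)^N$ converges to $\ub$ with probability one. If $\eps<\eps_c$, this probability is zero for almost every initial state.
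\end{result}

For $r=4$, the result covers $\alpha\ge\frac23$ and gives the threshold $\frac12$ for every neighborhood and lattice size. This is the value reported for random initial states in \cite{atma05a,atma05b}.

\subsection{Pure Non-Causal Coupling}

Some restriction on $\alpha$ is necessary. Take two adjacent vertices, $r=4$, $g=f$, and $\frac12<\eps\le\frac{33}{64}$. Conditions (\ref{eq:local}) are satisfied. With $\eta=\frac1{32}$, define
\[ I_1=[\tfrac12-\eta,\tfrac12+\eta],\qquad I_2=[1-4\eta^2,1]. \]
Then $f(I_1)=I_2$ and $f(I_2)\subset[0,16\eta^2]$. If both values lie in $I_1$, an update produces a value in $I_2$. If one value lies in each interval, an update produces a value within $16\eta^2=\frac1{64}$ of $\eps$ or of $1-\eps$, and hence in $I_1$. The set $(I_1\times I_1)\cup(I_1\times I_2)\cup(I_2\times I_1)$ is therefore invariant under both updates, and it does not contain $\ub$.

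\section{Arbitrary Updating Sequences}
\label{sec:fair}

From now on the coupling is purely causal, $g(u)=u$. In eq.~(\ref{eq:w}) we then have $m=d_z^{-1}\sum_yA_{yz}w_y$. We define
\[ B=\begin{cases} r/4 & \mbox{for } r\ge1+\sqrt5,\\ u_+ & \mbox{for } r<1+\sqrt5,\end{cases}\qquad \mu=r(B-\ub),\qquad M=q(B-\ub). \]
We will see that $M$ is the largest input which can persist. The question is whether it suffices to make a vertex oscillate, that is, whether $M>m_0$. With $t=1-\eps$,
\begin{equation}\label{eq:thr}
4\eps(M-m_0)=4\mu t(1-t)+\big(1+(r-2)t\big)^2-4 .
\end{equation}
Since $0<4\mu\le(r-2)^2$, the right hand side increases with $t\ge0$. It is negative at $t=0$ and positive at $t=1-\eps_c$. Its zero defines a coupling strength $\eps_*>\eps_c$, with $M<m_0$ for $\eps>\eps_*$ and $M>m_0$ for $\eps_c<\eps<\eps_*$.

For $r\ge1+\sqrt5$ we have $4\mu=(r-2)^2$, which yields eq.~(\ref{eq:estar}). As (\ref{eq:thr}) increases with $\mu$, the expression in eq.~(\ref{eq:estar}) is an upper bound for $\eps_*$ at all $r$.

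\subsection{Convergence for Strong Coupling}

Let $\eps>\eps_*$, and consider a fair orbit starting in $(0,1)^N$. Put $u_{\rm i}=\liminf_n u_{\min}(n)$ and $u_{\rm s}=\limsup_n u_{\max}(n)$. By fairness, these are also the lower and upper limits of the newly written values. Eq.~(\ref{eq:cml}) therefore implies
\begin{equation}\label{eq:hull}
\min_{[u_{\rm i},u_{\rm s}]}f\ \le\ u_{\rm i}\ \le\ u_{\rm s}\ \le\ \max_{[u_{\rm i},u_{\rm s}]}f\ \le\ \frac r4 .
\end{equation}
We also note that $u_{\rm s}<1$ implies $u_{\rm i}>0$. Indeed, from some time on all values are then at most some $u_2<1$. For small $u_1>0$ we have $f\ge u_1$ on $[u_1,u_2]$, so that the bound $u_{\min}\ge u_1$ is preserved.

We claim that $u_{\rm s}\le B$. Only the case $r<1+\sqrt5$, $u_{\rm s}>\ub$ needs proof. Here (\ref{eq:hull}) forces $0<u_{\rm i}<\ub$, and thus $f(u_{\rm i})>u_{\rm i}$. By concavity and (\ref{eq:hull}), $u_{\rm i}\ge f(u_{\rm s})\ge f(r/4)>\frac12$. Hence $u_{\rm s}\le f(u_{\rm i})\le f(f(u_{\rm s}))$, which gives $u_{\rm s}\le u_+$.

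Fix $0<\tau<w_*$ with $2\tau<\eps(m_0-M)$. From some time on, all inputs satisfy $\theta\le-2\tau$. By eq.~(\ref{eq:x}), the old and new values of $v=w_z-w_*+\tau$ then obey
\begin{equation}\label{eq:vv}
v+v'\le0 .
\end{equation}

Up to a constant factor, the energy of section \ref{sec:local} is
\[ E=\sum_zd_z\Big(\frac{1+c}{2}w_z^2+\frac13w_z^3\Big)-\frac\eps2\sum_{y,z}A_{yz}w_yw_z . \]
We now write $\Delta_z=w_z'-w_z$, so that $\partial_zE=-d_z\Delta_z$. Since $E$ is cubic in $w_z$, its change under an update is exactly
\begin{equation}\label{eq:dE}
E'-E=d_z\Delta_z^2\Big(w_z-w_*+\frac{\Delta_z}{3}\Big)=d_z\Delta_z^2\Big(\frac{2v+v'}{3}-\tau\Big).
\end{equation}
This can be positive when a vertex jumps down from a high value. However, the vertex must have lost energy in order to reach that value. To account for this we use, with $v_+=\max(v,0)$, the inequality
\begin{equation}\label{eq:key}
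(v'-v)^2(2v+v')\le4\big(v_+^3-(v')_+^3\big)\qquad\mbox{for }v+v'\le0 .
\end{equation}
If $v,v'\le0$, the left hand side is non-positive and the right hand side is zero. In the two other cases, the right hand side minus the left hand side equals
\[
\begin{array}{ll}
(v+v')^2(2v-v')\ \ge\ 0 & \mbox{for } v\ge0\ge v',\\[1mm]
-(v+v')(2v^2-5vv'+5v'^2)\ \ge\ 0 & \mbox{for } v'\ge0\ge v .
\end{array}
\]
Combining (\ref{eq:vv})--(\ref{eq:key}), we obtain a Lyapunov function for all updates at once:
\begin{equation}\label{eq:L}
L=E+\frac43\sum_zd_z\,(w_z-w_*+\tau)_+^3,\qquad L'-L\le-\tau d_z\Delta_z^2 .
\end{equation}

Since $L$ is bounded, the increments tend to zero. Consider updates whose new values tend to $u_{\rm s}$. Their old values tend to $u_{\rm s}$ as well, so that $u_{\rm s}\le(1-\eps)f(u_{\rm s})+\eps u_{\rm s}$. This gives $u_{\rm s}\le\ub$, and in particular $u_{\rm i}>0$. In the same way we find $u_{\rm i}\ge f(u_{\rm i})$, and hence $u_{\rm i}\ge\ub$.

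\begin{result}\label{res:fair}
For pure causal coupling and $\eps>\eps_*$, every initial state in $(0,1)^N$ converges to $\ub$ under every fair updating sequence.
\end{result}

For $r=4$ the condition is $\eps>\frac58$. The usual descent argument for $E$, based on $|(1-\eps)f'|<1$ on the whole interval, would require $\eps>\frac34$.

For $r<4$, the function $L$ also gives a rate which does not depend on the graph. Let the initial values lie in the invariant interval $[f(B),B]$, so that (\ref{eq:L}) holds from the start, and put $\|w\|^2=\sum_zd_zw_z^2$. Using $|\lambda_k|\le1$ and $w_z=qu_z-(1+c-\eps)$, we find
\[ \frac{1+c-\eps}{6}\,\|w\|^2\le L\le C_1\|w\|^2,\qquad -\sum_zd_zw_z\Delta_z\ge q\sum_zd_zu_zw_z^2 . \]
The second inequality yields $\|\Delta\|\ge qf(B)\|w\|$. If the vertices are drawn uniformly, each update therefore reduces the expectation of $L$ by a factor $1-C_2/N$. The positive constants $C_1,C_2$ depend only on $r$ and $\eps$.

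\subsection{A Second Attractor on Every Graph}

Now let $\eps>\eps_c$, and repeat the sequence $1,1,2,2,\dots,N,N$. A constant state $w=w_*+x$ with $x>0$ is reproduced by each double update if it is the upper point of the 2-cycle belonging to the input $m=w$. By eq.~(\ref{eq:x}), this means
\[ x^2=\eps(w_*+x-m_0). \]
The discriminant of this equation is $(\eps+1-c)^2-4(1-c)$. Using $1-\eps=c/(r-2)$, one finds that it is positive precisely for $\sqrt{1-c}<(r-3)/(r-1)$, that is, for
\begin{equation}\label{eq:e1}
\eps<\eps_1=1-\frac{4}{(r-1)^2}.
\end{equation}

We take the larger root, $x>\eps/2$. In the original variables, the equation for the second update says that the upper point of the cycle is the image of the lower point under $f$. The upper point thus lies in $(\ub,1]$, and $x^2<\eps w\le\eps(1-\eps)\le\frac14$.

The derivatives of a double update with respect to the vertex value and to the input are $1-4x^2$ and $2\eps x$. Both are positive, and their sum is less than one because $x>\eps/2$. Each round therefore contracts a small cube around this state in the maximum norm.

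\begin{result}\label{res:second}
For pure causal coupling and $\eps_c<\eps<\eps_1$, the sequence $1,1,2,2,\dots,N,N$ has, on every graph, an attracting periodic orbit different from $\ub$.
\end{result}

For $r=4$, this is the range $\frac12<\eps<\frac59$. At its upper end, the orbit has the values $\frac{15}{16}$ and $\frac58$.

\section{Generalized Neighborhoods and the Exact Threshold}
\label{sec:sharp}

We now show that Result \ref{res:fair} fails for every $\eps$ with $\eps_c<\eps<\eps_*$. In this range $M>m_0$, and the upper bound (\ref{eq:estar}) for $\eps_*$ gives
\begin{equation}\label{eq:range}
\frac34<c<1,\qquad \eps<\frac58,\qquad \frac{1-c}{\eps}=r-2-\frac{r-3}{\eps}<\frac{r-2}{r+1}\le\frac25 .
\end{equation}

The idea is as follows. A vertex which rests at a value $s\in(m_0,M)$ makes its neighbor oscillate. This oscillation is amplified along a chain until a distant vertex can be set to $s$. Then the two resting vertices exchange their roles. Growth of errors under a suitably chosen schedule is known for linear iterations with delays from the work of Chazan \& Miranker \cite{chaz69}. Here there are no delays, and the main difficulty is to close the loop with symmetric weights.

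\subsection{Steering Along a Chain}

The graph is a weighted ring made of two identical chains. In either chain the vertices are $0,\dots,\ell-1$, while $-1$ and $\ell$ denote the adjoining vertices of the other chain. The update of vertex $k$ is
\[ w_k'=h(w_k)+\eps\big(p_kw_{k-1}+(1-p_k)w_{k+1}\big). \]
A chain consists of an oscillator (vertices $0$ and $1$), a centering part, a line followed by one buffer vertex, and an amplifier. On the line, $p_k=p$ is slightly below $\frac12$. Everywhere else, $p_k=\bar p$ is close to $1$.

We call the state of a chain {\it admissible} if $|w_{-1}-s|<\eta$, $w_0\in Y$, $w_1\in K$, and $w_k\in J$ on the line and the buffer. The sets $Y,K,J$ are specified below.

Vertex $k$ is {\it steerable} on an open interval $I$ if, from any admissible state, $w_k$ can be brought arbitrarily close to any point of $I$ by finitely many updates. We require that these updates involve all the vertices $0,\dots,k$ and no others, and that they preserve admissibility. The interval $I$ may depend continuously on $w_{k+1}$, which is constant during the process.

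If vertex $k-1$ is steerable, we can reset it before each update of vertex $k$. Then $w_k$ can follow, with arbitrary accuracy, any finite path of the scalar recursion in which $w_{k-1}$ is a freely chosen control in its steering interval. We use this observation throughout.

\subsection{The Oscillator}

Choose $s\in(m_0,M)$ such that $\nu=\sqrt{\eps(s-m_0)}$ is small. For the input $s$, the 2-cycle $w_*\pm\nu$ is attracting. It has a compact neighborhood $Y$ with the following property: for all inputs $m$ near $s$, the set $Y$ is invariant, and its orbits approach the cycle
\[ t_\pm(m)=w_*\pm\sqrt{\eps(m-m_0)} . \]
If $\eta$ and $1-\bar p$ are small, the input of vertex $0$ is always near $s$. By updating vertex $0$ often enough, we can bring it arbitrarily close to either point of its cycle. An update of vertex $1$ then approximates, at our choice, either of the two maps
\[ T_\pm(w)=h(w)+\eps\bar p\;t_\pm\big(\bar pw_{-1}+(1-\bar p)w\big)+\eps(1-\bar p)w_2 . \]

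Let $o=\psi(w_*)\in(0,w_*)$ and $\sigma_1=c+2o\in(\frac34,1)$. As $\eta\to0$ and $\bar p\to1$, the maps $T_\pm$ converge in $C^1$, uniformly in $w_{-1}$ and $w_2$. In the variable $x=w-o$, their limits are
\[ x\mapsto-\sigma_1x-x^2\pm\eps\nu . \]
Define $K$ by $|x|\le2\eps\nu/(1-\sigma_1)$, and $K_0\subset K$ by $|x|\le2\eps\nu$. For small $\nu$, both limit maps contract $K$ into its interior. The interiors of their images of $K_0$ cover $K_0$, because $\sigma_1>\frac12$. We fix such a $\nu$. Both properties persist for $T_\pm$ if $\eta$ and $1-\bar p$ are small.

The images of $K$ under the $2^n$ compositions of length $n$ therefore cover $K_0$, and their diameters tend to zero. Hence vertex $1$ is steerable on the interior of $K_0$.

\subsection{The Centering Part}

Let $I\subset\Omega$ be an open interval, and let $m\in I$ with $0\le m<m_0$. Denote by $R(I,m)$ the set of points which can be reached from $\psi(m)$ by one or more steps $w\mapsto h(w)+\eps\xi$ with $\xi\in I$. It is an increasing union of open intervals containing $\psi(m)$. We need two facts.

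\medskip\noindent
(a) {\it Let vertex $k-1$ be steerable on $I$, and let vertex $k$ belong to the centering part or the amplifier. If $I'$ is an open interval whose closure lies in $R(I,m)$, then $k$ is steerable on $I'$ for $\bar p$ close to $1$.}

\medskip
By compactness, $I'\subset R(I'',m)$ for an open interval $I''\ni m$ whose closure lies in $I$. For $\bar p$ close to $1$, the available inputs $\bar pI+(1-\bar p)w_{k+1}$ include $I''$, whatever the value of $w_{k+1}$. By (\ref{eq:relax}), the constant input $m$ brings $w_k$ close to $\psi(m)$. From there we follow a path to the target.

\medskip\noindent
(b) {\it If $I=(m-\delta,m+\delta)$ with $0<\delta<c+\eps-1$, then $R(I,m)$ contains the closed interval of radius $\delta$ around $\psi(m)$.}

\medskip
Note that $c+\eps-1=(1-\eps)(r-3)>0$. The slope of $h$ at $\psi(m)$ is at most $-c$. If the points at distance less than $\rho\le\delta$ from $\psi(m)$ are reachable, so are those at distance less than
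\[ c\rho-\rho^2+\eps\delta\ \ge\ \rho+\delta(c+\eps-1-\delta). \]
Iterating this estimate from $\rho=0$ proves (b).

Fix $0<\delta_1<\min(2\eps\nu,\,c+\eps-1)$. By (a) and (b), successive vertices are steerable on the intervals of radius $\delta_1$ around $o,\ \psi(o),\ \psi(\psi(o)),\dots$. These centers tend to zero, since $0<\psi(m)\le\eps m/(1+c)$ for $m>0$. We end the centering part with a vertex which is steerable on $(-\delta_1/2,\delta_1/2)$.

\subsection{The Line}

The edge weights decrease at each vertex with $p_k>\frac12$. To close the ring, we need an arbitrarily long stretch with $p<\frac12$ which transmits a signal without loss. We look for $\kappa\in(0,1)$ such that, with $\sigma=c-\eps p\kappa$,
\begin{equation}\label{eq:kappa}
\kappa(1+\sigma)=\eps(1-p),\qquad 1-\sigma<\eps p,\qquad c+\eps(1-2p)<1 .
\end{equation}
Put $\kappa_1=\eps(1-p)/(2-\eps p)<1$. The expression $\kappa(1+\sigma)-\eps(1-p)$ is negative at $\kappa=0$. It is positive at $\kappa=\kappa_1$ if $1-c<\eps p(1-\kappa_1)$. For $p=\frac12$, this condition reads
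\[ \frac{1-c}{\eps}<\frac{2-\eps}{4-\eps}. \]
It holds by (\ref{eq:range}), because the right hand side exceeds $\frac{11}{27}>\frac25$. For $p$ near $\frac12$, the first equation in (\ref{eq:kappa}) thus has a root $\kappa\in(0,\kappa_1)$. The second condition follows from $1+\sigma>\eps(1-p)/\kappa_1$, and the third from $c<1$. We fix such a rational $p<\frac12$. Note that $0<\sigma<1$.

Let $J=(-\delta,\delta)$ and $\omega=\eps p(1-\kappa)\delta-\delta^2$. By (\ref{eq:kappa}), we can choose $\delta\le\delta_1/2$ so small that
\begin{equation}\label{eq:omega}
\omega>(1-\sigma)(1-\kappa)\delta,\qquad \big(\sigma+\eps(1-p)\big)\delta-\omega<\delta .
\end{equation}
We prove by induction that each vertex $k$ of the line is steerable on $\kappa w_{k+1}+(1-\kappa)J$.

Its left neighbor is steerable on $\kappa w_k+(1-\kappa)J$. For the first vertex of the line, this holds because that interval is contained in $J$. With the control $w_{k-1}=\kappa w_k+\xi$, where $|\xi|<(1-\kappa)\delta$, the update becomes
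\[ w_k'=-\sigma w_k+\eps(1-p)w_{k+1}+\zeta,\qquad \zeta=\eps p\,\xi-w_k^2 . \]
Every $\zeta$ with $|\zeta|\le\omega$ is available. By (\ref{eq:kappa}), the variable $x=w_k-\kappa w_{k+1}$ satisfies
\[ x'=-\sigma x+\zeta . \]

We first bring $x$ to zero, choosing $\zeta$ at each step so as to minimize $|x'|$. Then $|x'|=\max(\sigma|x|-\omega,0)$, so finitely many steps suffice. The path stays in $J$. Indeed, if $\sigma x>\omega$, then $\zeta=\omega$, and (\ref{eq:omega}) gives
\[ -\delta<\omega-\big(\sigma+\eps(1-p)\big)\delta<w_k'<\kappa w_{k+1}<\delta . \]
The case $\sigma x<-\omega$ is symmetric, and otherwise $w_k'=\kappa w_{k+1}\in J$.

Next, a target $x$ with $|x|<(1-\kappa)\delta$ can be reached in one step from the point $-{\rm sgn}(x)\max(|x|-\omega,0)/\sigma$. By (\ref{eq:omega}), this point is either zero or closer to zero than $x$ by a fixed amount. Going backwards, we arrive at zero after finitely many steps. All points of this path correspond to values $w_k\in J$. This completes the induction, for a line of any length.

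The buffer separates the line from the large values in the amplifier. With the same control, its update is
\[ w_k'=-(c-\eps\bar p\kappa)w_k+\zeta,\qquad \zeta=\eps\bar p\,\xi-w_k^2+\eps(1-\bar p)w_{k+1} . \]
For $\bar p$ close to $1$, every $|\zeta|\le\omega$ is available for all $w_{k+1}\in\Omega$. The choice $\zeta=0$ contracts $w_k$ towards zero inside $J$, and one further step approximates any point of $(-\omega,\omega)\subset J$. So the buffer is steerable on $I_0=(-\omega,\omega)$.

\subsection{The Amplifier}

Define $I_{j+1}=R(I_j,0)$. By (b) we have $I_0\subset I_1$, so these intervals increase. Their union $I_\infty$ satisfies $h(I_\infty)+\eps I_\infty\subset I_\infty$.

Let $[u_1,u_2]$ be the closure of $I_\infty$ in the original variable. For $u\in[u_1,u_2]$ and $i=1,2$, the point $(1-\eps)f(u)+\eps u_i$ lies in $[u_1,u_2]$. Hence this interval is invariant under $f$. It contains $\ub$ in its interior, and $f(f(u_2))\le u_2$. Therefore it contains $u_+$ and $u_-$. For $r\ge1+\sqrt5$ it also contains $\frac12$, and thus $r/4$. In all cases $u_2\ge B$.

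Since $0<s<M$, we conclude that $s\in I_j$ for some $j$. Going backwards from $j$ and using compactness, we find open intervals $I_i'\ni0$ such that $I_0'=I_0$, the closure of $I_{i+1}'$ lies in $R(I_i',0)$, and $s\in I_j'$. By (a), an amplifier with $j$ vertices makes the last vertex of the chain steerable on an interval containing $s$.

\subsection{Closing the Ring}

We have imposed finitely many conditions on $\bar p$, and all of them hold if $\bar p$ is close enough to $1$. The number $n_0$ of vertices in a chain with $p_k=\bar p$ depends neither on $\bar p$ nor on the length of the line. Let $Q=(1-p)/p>1$. Choose $\bar p/(1-\bar p)=Q^n$ with a large integer $n$, and give the line $nn_0$ vertices.

Assign to the edge between $k-1$ and $k$ the weight $a_k$, where $a_0=1$ and $a_{k+1}=a_k(1-p_k)/p_k$. These rational weights produce the prescribed $p_k$, and $a_\ell=Q^{nn_0}Q^{-nn_0}=a_0$. So the two chains fit together to a ring with a symmetric adjacency matrix.

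Start with $w_0=w_*+\nu$, $w_1=o$, and $w_{\ell-1}=s$ in both chains, and with $w_k=0$ elsewhere. This state lies in the open cube, and both chains are admissible. Now steer the last vertex of the first chain to within $\eta<s$ of $s$. When this is done, both chains are admissible again. Do the same with the second chain, and continue alternately. The resulting sequence is fair. At every moment, one of the two last vertices lies within $\eta$ of $s>0$, so the orbit does not converge to $\ub$.

The weights can be removed. Scale them to integers, and replace each vertex by a class of $\max_ka_k$ vertices. Join consecutive classes by an $a_k$-regular bipartite graph, and keep one connected component. Each vertex of class $k$ then has the fraction $p_k$ of its neighbors in class $k-1$. Vertices of the same class are not adjacent. For states which are constant on classes, updating all vertices of a class in turn therefore reproduces one update of the ring.

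\begin{result}\label{res:sharp}
For pure causal coupling, every $3<r\le4$, and every $\eps_c<\eps<\eps_*$, there are a finite connected simple graph, an initial state in $(0,1)^N$, and a fair updating sequence for which the orbit does not converge to $\ub$.
\end{result}

\section{Summary}
\label{sec:summary}

The stabilization of a CML at a locally unstable fixed point has so far been explained, for asynchronous updating, by a heuristic argument about small perturbations. We have confirmed the resulting local conditions and determined what happens to large perturbations. For pure causal coupling and $r=4$, the results are:

\begin{center}
\begin{tabular}{lccc}
coupling strength & locally stable & \multicolumn{2}{c}{global convergence} \\
 & & random updating & all fair sequences \\[1mm]
\hline
$\eps<1/2$ & no & no & on no graph \\
$1/2<\eps<5/9$ & yes & yes & on no graph \\
$5/9\le\eps<5/8$ & yes & yes & fails on some graphs \\
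$5/8<\eps<1$ & yes & yes & on every graph
\end{tabular}
\end{center}

For random updating, the local threshold is also the global one. This holds for all $3<r\le4$, for all connected graphs, and for mixed coupling with $\gamma=0$ and $\alpha\ge(r-2)/(r-1)$. It can fail for non-causal coupling. For arbitrary fair sequences, the threshold over all graphs is reached when the largest persistent input is just able to double the period of a single vertex.

Several questions remain. We have not treated the borderline values $\eps_c$ and $\eps_*$. Result \ref{res:random} gives no bound on the convergence time which is uniform in $N$, and it does not cover sweeps in which each vertex occurs exactly once. For such sweeps, we have proved global convergence only for $\eps>\eps_*$. Finally, for a prescribed graph such as the square lattice, Results \ref{res:fair} and \ref{res:second} place the threshold for all fair sequences between $\eps_1$ and $\eps_*$, but do not determine it.

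\end{document}
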